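\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\newcommand{\st}{\widetilde{\sigma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The Exact Potential Number of an Arbitrary Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The potential number $\sigma(H,n)$ of Erd\H{o}s, Jacobson and Lehel is the least even degree sum from which on every $n$-term graphic sequence has a realization containing $H$. Ferrara, LeSaulnier, Moffatt and Wenger proved that $\sigma(H,n)=\st(H)n+o(n)$ for an explicit integer $\st(H)$.

We determine $\sigma(H,n)$ exactly for every graph $H$ and all large $n$. If $H$ has order $k$ and independence number $\alpha$, and $n\ge(\alpha+10)k+10(\alpha+2)^2$, then $\sigma(H,n)$ is the least even integer greater than $\st(H)n+\beta(H)$, where $\beta(H)$ is given by a finite maximization involving the induced subgraphs of $H$. The bound on $n$ is asymptotically best possible when $\alpha\to\infty$ and $\alpha=o(k)$. We also show that $|\sigma(H,n)-\st(H)n|\le19k^2$ for every $n\ge k$, and we disprove a conjecture of Ferrara and Schmitt.
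\end{abstract}

\section{Introduction}\label{section:Intro}

All graphs in this paper are finite and simple. A list $\pi=(d_1,\dots,d_n)$ is {\it graphic} when some graph has these numbers as its vertex degrees, and any such graph is a {\it realization} of $\pi$. We write sequences in nonincreasing order, allow terms equal to zero, and put $\sigma(\pi)=d_1+\dots+d_n$. For a family $\cF$ of graphs, $\pi$ is {\it potentially $\cF$-graphic} when at least one of its realizations has a subgraph isomorphic to a member of $\cF$. We omit the braces when $\cF=\{H\}$.

The Tur\'an problem asks how large the degree sum must be before {\it every} realization contains $H$. Erd\H{o}s, Jacobson and Lehel \cite{EJL} asked the corresponding question for {\it some} realization.

\begin{problem}\label{problem:potential}
For a graph $H$ and $n\ge|V(H)|$, find the least even integer $\sigma(H,n)$ with the property that all $n$-term graphic sequences of sum at least $\sigma(H,n)$ are potentially $H$-graphic.
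\end{problem}

The quantity $\sigma(H,n)$ is the {\it potential number} of $H$. For large $n$ it has been computed for many families, among them cliques \cite{EJL,LSL}, cycles \cite{Lai}, complete bipartite and multipartite graphs \cite{CFGS,YL02}, and graphs of independence number two \cite{FS}. Ferrara, LeSaulnier, Moffatt and Wenger \cite{FLMW} proved the following counterpart of the Erd\H{o}s--Stone--Simonovits Theorem. The integer $\st(H)$ is defined in Section~\ref{section:Main}.

\begin{theorem}[Ferrara, LeSaulnier, Moffatt and Wenger]\label{theorem:FLMW}
Every graph $H$ with at least one edge satisfies $\sigma(H,n)=\st(H)n+o(n)$.
\end{theorem}

Erbes, Ferrara, Martin and Wenger went on to describe the approximate shape of the sequences that are not potentially $H$-graphic \cite{EFMW1} and to prove stability results \cite{EFMW2}. The work closest to ours is due to Yin. Let $H$ have order $k$ and independence number $\alpha$. Yin \cite{Yin} showed that $\sigma(H,n)\le\st(H)n+k^2-3k+4$ for large $n$. A sequel by Yin and coauthors studies the precise value for large $n$ when $\st(H)>2(k-\alpha-1)$, and determines it for certain graphs in which some $\alpha+1$ vertices induce exactly one edge.\footnote{We describe these two papers from memory and cannot supply a full reference for the second. Nothing from them is used below, and we claim no priority for the eventual value of $\sigma(H,n)$ in the cases that they treat.}

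Here we solve Problem~\ref{problem:potential} with no hypothesis on $H$, for all $n\ge\alpha k+O(k+\alpha^2)$, and we show that the resulting formula can fail at $n=(\alpha-1)(k-\alpha+1)$. The same proof extends Theorem~\ref{theorem:FLMW} to the whole range $n\ge k$, with an error of at most $19k^2$. Finally, we give a counterexample to a conjecture of Ferrara and Schmitt \cite{FS} that was left open in \cite{FLMW}.

\section{Constructions and Statement of Main Results}\label{section:Main}

Throughout, $H$ is a graph of order $k$ with at least one edge, $\alpha=\alpha(H)$, and $n\ge k$. We write $\vee$ for the join of graphs. Let $\cH_i$ be the family of induced subgraphs of $H$ of order $i$. As in \cite{FLMW}, for $\alpha<i\le k$ set
\[
\nabla_i(H)=\min\{\Delta(F):F\in\cH_i\},\qquad \st_i(H)=2(k-i)+\nabla_i(H)-1,
\]
and let $\st(H)=\max_i\st_i(H)$. We abbreviate $c_i=\nabla_i(H)-1$, so that $0\le c_i\le i-2$.

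Call $i$ {\it critical} if $\st_i(H)=\st(H)$. Since $\st(H)\ge2(k-\alpha-1)$, a critical index satisfies the first inequality below, and the other two follow from it:
\begin{equation}\label{eq:critical}
c_i\ge2(i-\alpha-1),\qquad i\le2\alpha,\qquad (i-1)(i-2-c_i)\le\alpha(\alpha-1).
\end{equation}
In particular, a critical index with $c_i=0$ equals $\alpha+1$.

Joining $K_t$ to a graph of order $n-t$ increases the degree sum by
\[
J(t,n)=t(2n-t-1).
\]
Note that $J(t,n)+J(r,n-t)=J(t+r,n)$. Let $\rho$ be a graphic sequence with $n-k+i$ terms that is not potentially $\cH_i$-graphic, and join $K_{k-i}$ to one of its realizations. Each realization of the new degree sequence has the form $K_{k-i}\vee G$, where $G$ realizes $\rho$. It cannot contain $H$, as a copy of $H$ would have at least $i$ vertices in $G$. Hence
\begin{equation}\label{eq:join}
\sigma(H,n)\ge J(k-i,n)+\sigma(\rho)+2.
\end{equation}
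The construction in \cite{FLMW} takes every term of $\rho$ equal to $c_i$, up to parity. To obtain the exact value we must measure how much can be added to this sequence.

A nonincreasing sequence $(y_1,y_2,\dots)$ is {\it degree sufficient} for a graph with degree sequence $(f_1,\dots,f_i)$ if $y_h\ge f_h$ for all $h\le i$. If $y_i>c_i$, then the sequence is degree sufficient for some member of $\cH_i$. We define the {\it surplus} $b_i$ in two cases, which cover all critical indices.
\begin{enumerate}
\item[(S1)] If $c_i\ge1$, then $b_i$ is the maximum of $\sum_{h=1}^i(y_h-c_i)$ over the integer sequences $i-2\ge y_1\ge\dots\ge y_i\ge c_i$ that are degree sufficient for no member of $\cH_i$.
\item[(S2)] If $i=\alpha+1$ and $c_i=0$, then $b_i$ is the largest sum of a graphic sequence with at least $i$ terms that is not potentially $\cH_i$-graphic.
\end{enumerate}
In both cases
\begin{equation}\label{eq:surplus}
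0\le b_i\le(i-1)(i-2-c_i).
\end{equation}
In case (S1) this holds because $y_i=c_i$. In case (S2), one member of $\cH_{\alpha+1}$ has maximum degree $1$, and one (a maximum independent set plus a vertex) is a subgraph of $K_{1,\alpha}$. So a graph of order at least $\alpha+1$ containing neither has maximum degree at most $\alpha-1$ and matching number at most $(\alpha-1)/2$. By Vizing's Theorem its edges split into $\alpha$ matchings, and its degree sum is at most $\alpha(\alpha-1)$, as claimed. Adding or deleting zeros does not affect the property in (S2) as long as $i$ terms remain. Thus (S2) is also a finite maximization, over the partitions of integers up to $\alpha(\alpha-1)$.

Now define
\[
\beta(H)=\max\{\,b_i-(k-i)(k-i+\nabla_i(H)) : i\text{ is critical}\,\},
\]
so that
\begin{equation}\label{eq:formula}
\st(H)n+\beta(H)=\max\{\,J(k-i,n)+c_i(n-k+i)+b_i : i\text{ is critical}\,\},
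\end{equation}
and let
\[
N(H)=(\alpha+10)k+10(\alpha+2)^2.
\]

\begin{proposition}\label{prop:Lower}
If $n\ge N(H)$, then $\sigma(H,n)>\st(H)n+\beta(H)$.
\end{proposition}

\begin{proof}
Let $i$ be critical and let $m=n-k+i$. By \eqref{eq:join} and \eqref{eq:formula}, we need an $m$-term graphic sequence $\rho$ that is not potentially $\cH_i$-graphic and has sum at least $c_im+b_i-1$. In case (S2), a sequence attaining $b_i$ has at most $\alpha(\alpha-1)<m$ positive terms, and we adjust its length with zeros.

In case (S1), extend a sequence attaining $b_i$ to length $m$ with terms equal to $c_i$, and lower the last term by one if the sum is odd. The resulting sequence $\rho$ is degree sufficient for no member of $\cH_i$. Its terms are at most $D=2\alpha$, and at least $m-1\ge D(D+1)$ of them are positive. The $t$th Erd\H{o}s--Gallai inequality (Theorem~\ref{theorem:EG} below) holds for $t>D$ because $tD\le t(t-1)$. It holds for $t\le D$ because at least $D^2$ positive terms follow the $t$th. Hence $\rho$ is graphic.
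\end{proof}

Our main result is that these constructions are optimal for every graph.

\begin{theorem}\label{theorem:Exact}
Let $H$ be a graph of order $k$ with independence number $\alpha<k$. If
\[
n\ge(\alpha+10)k+10(\alpha+2)^2,
\]
then $\sigma(H,n)$ is the least even integer greater than $\st(H)n+\beta(H)$.
\end{theorem}

By \eqref{eq:critical} and \eqref{eq:surplus}, the lower bound of \cite{FLMW} is therefore within $\alpha(\alpha-1)$ of the truth in this range, whatever the order of $H$.

Two known cases illustrate the definitions. For $K_{r,r}$ with $r$ even, the only critical index is $r+1$, and $c_{r+1}=r/2$. The condition in (S1) says that $y_h\le r-h$ for $h\le r/2$. Thus $b_{r+1}=\binom{r/2}{2}$, and we recover the staircase construction and the value of Yin and Li \cite{YL02}. For $C_{2r}$ with $r\ge3$, the only critical index is $r+1$, case (S2) applies, and $b_{r+1}=2$. This gives Lai's value $(r-1)(2n-r)+4$ \cite{Lai}.

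The next estimate needs no assumption that $n$ is large. The order of its error term is best possible, since $\beta(K_k)=-(k-1)(k-2)$.

\begin{theorem}\label{theorem:Uniform}
If $H$ is a graph of order $k$ with at least one edge, then for every $n\ge k$,
\[
\st(H)n-k^2\le\sigma(H,n)\le\st(H)n+19k^2.
\]
\end{theorem}

One might hope that Theorem~\ref{theorem:Exact} holds for much smaller $n$, or that (S2) can be replaced by a closed formula. The next two propositions address these points.

\begin{proposition}\label{prop:Sharp}
For all $\alpha\ge6$ and $k\ge4\alpha-6$, there is a graph of order $k$ and independence number $\alpha$ for which the conclusion of Theorem~\ref{theorem:Exact} fails at $n=(\alpha-1)(k-\alpha+1)$.
\end{proposition}

Thus the bound on $n$ is optimal up to an absolute constant factor for all these pairs $(k,\alpha)$. It is optimal up to a factor $1+o(1)$ when $\alpha\to\infty$ and $\alpha=o(k)$.

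\begin{proposition}\label{prop:Universal}
For every graph $F$ with at least one edge and every $q\ge|V(F)|$, there is a graph $H$ such that $\sigma(H,n)=J(k-\alpha-1,n)+\sigma(F,q)$ for all $n\ge N(H)$.
\end{proposition}

So every instance of Problem~\ref{problem:potential}, including the spanning case $q=|V(F)|$, appears in the constant term for some $H$. Any formula valid for all $H$ must encode these finite problems, as (S2) does.

Ferrara and Schmitt \cite{FS} proposed that the index $\alpha+1$ always gives the leading coefficient, provided one may first pass to a subgraph. We state their conjecture in the form given in \cite{FLMW}.

\begin{conjecture}[Ferrara and Schmitt]\label{conj:FS}
For each graph $H$, each $\epsilon>0$ and all sufficiently large $n$, we have $\sigma(H,n)\le\max_{H'\subseteq H}(\st_{\alpha(H')+1}(H')+\epsilon)n$.
\end{conjecture}

\begin{proposition}\label{prop:FS}
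Conjecture~\ref{conj:FS} is false for $H=\overline{K_7}\vee2K_4$.
\end{proposition}

The upper bounds rest on the following theorem. It turns a moderately large term into a dominating vertex with no loss in the degree sum.

\begin{theorem}[The Dominating Vertex Theorem]\label{theorem:DVT}
Let $\cF$ be a family of graphs of order $i$ whose largest independence number is $\alpha<i$. Let $\pi=(d_1,\dots,d_m)$ be a graphic sequence that is not potentially $\cF$-graphic, and suppose that
\[
d_1\ge3i\qquad\text{and}\qquad\sigma(\pi)>2(i-\alpha-1)\min\{m,\alpha i\}+11i^2.
\]
Then some $m$-term graphic sequence with first term $m-1$ and sum at least $\sigma(\pi)$ is not potentially $\cF$-graphic.
\end{theorem}

Section~\ref{section:Lemmas} collects our tools. Theorem~\ref{theorem:DVT} is proved in Section~\ref{section:DVT}, Theorems~\ref{theorem:Exact} and~\ref{theorem:Uniform} in Section~\ref{section:MainProof}, and the three remaining propositions in Section~\ref{section:Examples}.

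\section{Technical Lemmas}\label{section:Lemmas}

We use three published results on degree sequences. The second is a special case of a theorem in \cite{YL05}.

\begin{theorem}[Erd\H{o}s and Gallai \cite{EG}]\label{theorem:EG}
A nonincreasing sequence $(d_1,\dots,d_m)$ of nonnegative integers with even sum is graphic exactly when $\sum_{h\le t}d_h\le t(t-1)+\sum_{h>t}\min\{d_h,t\}$ for $1\le t\le m$.
\end{theorem}

\begin{theorem}[Yin and Li \cite{YL05}]\label{theorem:YL}
For $i\ge2$, every graphic sequence with $d_i\ge2i-3$ is potentially $K_i$-graphic.
\end{theorem}

\begin{theorem}[Gould, Jacobson and Lehel \cite{GJL}]\label{theorem:GJL}
A potentially $F$-graphic sequence has a realization containing a copy of $F$ on $|V(F)|$ vertices of highest degree.
\end{theorem}

Our first lemma is a variant of one in \cite{EFMW1} and uses the same exchange of three edges. Its hypothesis concerns the sum of the sequence instead of the length. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$.

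\begin{lemma}\label{lemma:Bounded}
Let $F$ have order $i$, and let $\pi$ be a graphic sequence that is degree sufficient for $F$. If $d_1\le D$ and $\sigma(\pi)>2D(D+1)+i(i-1)$, then $\pi$ is potentially $F$-graphic.
\end{lemma}

\begin{proof}
Assign the degrees in $\pi$ to a set of vertices, and place $F$ on $i$ of them so that no vertex has larger degree in $F$ than its assigned degree. Choose a realization $G$ sharing as many edges as possible with $F$, and suppose that $uv\in E(F)\setminus E(G)$. Then there are edges $ua,vb\in E(G)\setminus E(F)$, where possibly $a=b$.

There are $\sigma(\pi)$ ordered pairs $(x,y)$ with $xy\in E(G)$. At most $D(D+1)$ of them have $x\in N_G[a]$, at most $D(D+1)$ have $y\in N_G[b]$, and at most $i(i-1)$ have $xy\in E(F)$. Choose a pair with none of these properties. Then $ua,vb,xy$ are distinct edges of $G$ outside $F$, and $uv,ax,by$ are distinct nonedges. Exchanging the former for the latter preserves all degrees and contradicts the choice of $G$.
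\end{proof}

A {\it 2-switch} replaces edges $ab,cd$ by nonedges $ac,bd$, and so also preserves all degrees.

\begin{lemma}\label{lemma:Biclique}
Let $P$ and $Z$ be disjoint vertex sets in a graph $G$, let $p=|P|$, and let $r<p$ and $\alpha$ be positive integers. Suppose that each vertex of $P$ has at most $\alpha$ nonneighbors in $Z$, and that $(p-r)(|Z|-\alpha)\ge3\alpha p$. Then, by 2-switches that alter only pairs between $P$ and $Z$, we can make $r$ vertices of $P$ completely joined to $\alpha$ vertices of $Z$.
\end{lemma}

\begin{proof}
Let $B$ be the bipartite graph of nonedges between $P$ and $Z$. Let $U$ consist of $\alpha$ vertices of $Z$ of least degree in $B$, and let $\mu$ be the largest of their degrees. We may assume that $\mu\ge1$. Mark exactly $\mu$ edges of $B$ at each vertex of $Z\setminus U$. Let $Q$ consist of $p-r$ vertices of $P$ meeting the most marked edges, and let $T=P\setminus Q$. At least $(p-r)\mu(|Z|-\alpha)/p\ge3\alpha\mu$ marked edges meet $Q$.

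At most $\alpha\mu$ edges of $B$ join $T$ to $U$. We remove them one at a time, using up one marked edge for each. Let $tu$ be such an edge, with $t\in T$ and $u\in U$, and consider the marked edges $qz$ with $q\in Q$. Fewer than $\alpha\mu$ have been used, at most $\alpha\mu$ have $q\in N_B(u)$, and at most $\alpha\mu$ have $z\in N_B(t)$. Choose any other, and replace $tu,qz$ by $tz,qu$ in $B$. This is a 2-switch in $G$, and it creates no edge of $B$ between $T$ and $U$. At the end, $T$ is completely joined to $U$ in $G$.
\end{proof}

\section{Proof of the Dominating Vertex Theorem}\label{section:DVT}

We try to transfer one unit of degree to the first term, taking it from a term that is as small as possible. If this creates a member of $\cF$, we show that almost all edges meet a small clique, and that the degree sum is then too small.

To {\it move $xa$ to $xb$} is to delete the edge $xa$ and add the nonedge $xb$. This transfers one unit of degree from $a$ to $b$. We also use the fact that any two vertices of a graph $G$ satisfy
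\begin{equation}\label{eq:diff}
|N(a)\setminus N[b]|-|N(b)\setminus N[a]|=d_G(a)-d_G(b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:DVT}]
Let $j=i-\alpha-1$. We may assume that $d_1$ is maximum among the $m$-term graphic sequences of sum $\sigma(\pi)$ that are not potentially $\cF$-graphic. Let $V=\{v_1,\dots,v_m\}$ and put $d(v_h)=d_h$.

Suppose first that $\pi$ has exactly $d_1+1$ positive terms. In a realization, join $v_1$ to every isolated vertex, and let $\pi^*$ be the new degree sequence. Its first term is $m-1$. If $\pi^*$ were potentially $\cF$-graphic, then by Theorem~\ref{theorem:GJL} some realization would contain a member of $\cF$ on $v_1,\dots,v_i$. Deleting the edges $v_1v_h$ with $h>d_1+1$ would give a realization of $\pi$ containing it. So $\pi^*$ is the required sequence.

Now suppose that $\pi$ has more than $d_1+1$ positive terms. We derive a contradiction. For $w\ne v_1$, a {\it $w$-graph} is a graph on $V$ in which $v_1$ has degree $d_1+1$, the vertex $w$ has degree $d(w)-1$, and every other vertex $v$ has degree $d(v)$. In a realization of $\pi$, some nonneighbor $x$ of $v_1$ has a neighbor $w$, and moving $xw$ to $xv_1$ gives a $w$-graph. Among the vertices $w$ for which a $w$-graph exists, fix one with $d(w)$ least. Let
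\[
P=\{v\in V:d(v)\ge d(w)\},\qquad p=|P|.
\]
By the maximality of $d_1$ and Theorem~\ref{theorem:GJL}, some $w$-graph $G$ contains a graph $F\in\cF$ on a set $S$ of $i$ vertices of highest degree. Subject to this, choose $G$ with as many edges inside $S$ as possible. Note that $v_1\in S$. Neighborhoods are taken in $G$ unless we say otherwise. Let
\[
Z=N(v_1)\setminus(S\cup\{w\}),\qquad Y=S\setminus N[w].
\]
Since $d_1\ge3i$, we have $|Z|>2i$.

\begin{claim}\label{c1}
$Z\subseteq N(w)$, every vertex of $P$ has degree greater than $2i$ in $G$, and $P\subsetneq S$.
\end{claim}

If $z\in Z$ is not adjacent to $w$, then moving $zv_1$ to $zw$ gives a realization of $\pi$ containing $F$. Hence $Z\subseteq N(w)$, and the second assertion follows. The vertices of degree greater than $2i$ are therefore the same in $G$ as in $\pi$. By Theorem~\ref{theorem:YL} there are fewer than $i$ of them, so they form a proper subset of $S$.

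\begin{claim}\label{c2}
In any $w$-graph, if $x\ne w$ is not adjacent to $w$, then all neighbors of $x$ lie in $P$.
\end{claim}

Indeed, $v_1\in P$. If $q\ne v_1$ is a neighbor of $x$, then moving $xq$ to $xw$ gives a $q$-graph, so $d(q)\ge d(w)$.

By Claim~\ref{c2}, the vertices of $Y$ have degree less than $i$. They thus lie outside $P$, and by Claim~\ref{c2} again no two of them are adjacent. So $Y\cup\{w\}$ is independent in $F$, and $|Y|<\alpha$. Since $d_G(v_1)>d_G(w)$, we may use \eqref{eq:diff} to fix a vertex $y\in N(v_1)\setminus N[w]$. By Claim~\ref{c1}, $y\in Y$.

\begin{claim}\label{c3}
If $z\notin S$, then $N(z)$ is a proper subset of $P$. Moreover, $P$ is a clique.
\end{claim}

If $z$ is not adjacent to $w$, then $N(z)\subseteq P\setminus\{w\}$ by Claim~\ref{c2}. Otherwise $w\in N(z)\setminus N[y]$. As $d_G(y)\ge d_G(z)$, there is by \eqref{eq:diff} a vertex $q\in N(y)\setminus N[z]$. Replacing $zw,yq$ by $zq,yw$ gives a $w$-graph in which $z$ is not adjacent to $w$. Claim~\ref{c2}, applied to this graph, shows that $q\in P$ and $N(z)\subseteq P\setminus\{q\}$.

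Suppose that $a,b\in P$ are nonadjacent. By Claim~\ref{c1} they have distinct neighbors $x,x'$ outside $S$, and we have just shown that $xx'$ is not an edge. Replacing $ax,bx'$ by $ab,xx'$ preserves $F$ and adds an edge inside $S$, contrary to the choice of $G$.

\begin{claim}\label{c4}
Every vertex of $P$ has at most $\alpha$ nonneighbors in $Z$, and $|Z|\le\alpha p$.
\end{claim}

Let $q\in P$ have a nonneighbor $z\in Z$. Then $q\notin\{v_1,w\}$. If some $x\in N(q)\setminus N[w]$ lies outside $S$, then moving $zv_1$ to $zq$ and $xq$ to $xw$ gives a realization of $\pi$ containing $F$. Hence $N(q)\setminus N[w]\subseteq Y$. Since $d_G(q)\ge d_G(w)$, we obtain from \eqref{eq:diff} that
\[
|Z\setminus N(q)|\le|N(w)\setminus N[q]|\le|N(q)\setminus N[w]|\le|Y|<\alpha.
\]
By Claim~\ref{c3} each vertex of $Z$ has a nonneighbor in $P$, so $|Z|\le\alpha p$.

\begin{claim}\label{c5}
$(p-j-1)|Z|\le4\alpha p$.
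\end{claim}

Otherwise $p>j+1$ and $(p-j-1)(|Z|-\alpha)\ge3\alpha p$. Moving $yv_1$ to $yw$ gives a realization of $\pi$, and it changes no pair inside $P\cup Z$. Apply Lemma~\ref{lemma:Biclique} with $r=j+1$. Since $P$ is a clique, we obtain a realization of $\pi$ containing $K_{j+1}\vee\overline{K_\alpha}$. This graph contains any member of $\cF$ with independence number $\alpha$, a contradiction.

We can now count edges. By Claim~\ref{c3}, each edge of $G$ meets the clique $P$ or lies inside $S\setminus P$. All degrees are at most $d_G(v_1)\le|Z|+i-1$. Therefore
\[
|E(G)|\le p(|Z|+i-1)-\binom p2+\binom{i-p}2=p|Z|+\binom i2.
\]
Claims~\ref{c4} and~\ref{c5} give $p|Z|\le j|Z|+5\alpha p$ and $|Z|\le\min\{m,\alpha i\}$. Hence
\[
\sigma(\pi)=2|E(G)|\le2j\min\{m,\alpha i\}+11i^2,
\]
contrary to the hypothesis.
\end{proof}

\section{Proof of Theorems \ref{theorem:Exact} and \ref{theorem:Uniform}}\label{section:MainProof}

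As in \cite{FLMW}, we first set aside vertices of large degree and then examine a sequence with small maximum term. Theorem~\ref{theorem:DVT} lets us carry out the first stage without any error term. That stage is valid for all $n\ge k$ and serves both theorems.

For $\alpha<i\le k$, let $E_i$ be the largest sum of a graphic sequence with $n-k+i$ terms that is not potentially $\cH_i$-graphic. Thus $\sigma(H,n)=E_k+2$. Fix the least $i>\alpha$ for which
\begin{equation}\label{eq:reduce}
E_k\le J(k-i,n)+E_i.
\end{equation}
Such an index exists, since $i=k$ qualifies. Let $m=n-k+i$ and $j=i-\alpha-1$, and let $\pi=(d_1,\dots,d_m)$ attain $E_i$. If $j=0$, then $d_1\le\alpha-1$, because $K_{1,\alpha}$ contains a member of $\cH_{\alpha+1}$.

\begin{lemma}\label{lemma:Alternatives}
At least one of the following holds:
\begin{enumerate}
\item[(A)] $\sigma(\pi)+2\le2j\min\{m,\alpha i\}+19i^2$;
\item[(B)] $d_1<3i$, and $\pi$ is degree sufficient for no member of $\cH_i$.
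\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (A) fails, and suppose that $d_1\ge3i$. Then $j\ge1$, and Theorem~\ref{theorem:DVT} applies with $\cF=\cH_i$. Delete a dominating vertex from a realization of the sequence that it provides. The remaining degree sequence is not potentially $\cH_{i-1}$-graphic, since $K_1\vee F$ contains a member of $\cH_i$ for each $F\in\cH_{i-1}$. Hence $E_i\le J(1,m)+E_{i-1}$. Then \eqref{eq:reduce} holds for $i-1$, contrary to the choice of $i$.

So $d_1\le3i-1$. Since $2(3i-1)3i+i(i-1)=19i^2-7i<\sigma(\pi)$, Lemma~\ref{lemma:Bounded} gives (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Uniform}]
By \eqref{eq:reduce}, $\sigma(H,n)\le2(k-i)n+\sigma(\pi)+2$. Under (A) this is at most $2(k-\alpha-1)n+19k^2$. Under (B) we have $d_i\le c_i$, so $\sigma(\pi)\le3i^2+c_in$ and $\sigma(H,n)\le\st_i(H)n+3k^2+2$. Either way the upper bound follows.

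For the lower bound, let $\ell$ be critical. Since $c_\ell<\ell\le n-k+\ell$, there is a graph of order $n-k+\ell$ in which all degrees are $c_\ell$, except possibly for one degree $c_\ell-1$. Now \eqref{eq:join} gives
\[
\sigma(H,n)>\st(H)n-(k-\ell)(k-\ell+c_\ell+1)\ge\st(H)n-k^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Exact}]
Let $n\ge N(H)$. By Proposition~\ref{prop:Lower}, it suffices to show that $E_k\le\st(H)n+\beta(H)$. We first find integers $\ell,c,b$, with $\alpha<\ell\le k$ and $0\le c\le c_\ell$, such that
\begin{equation}\label{eq:goal}
\begin{gathered}
E_k\le J(k-\ell,n)+c(n-k+\ell)+b,\\
b\le(\ell-1)(\ell-2-c),\qquad\text{and}\qquad b\le b_\ell\ \text{ if }c=c_\ell.
\end{gathered}
\end{equation}
If $j=0$ and $c_i=0$, then $E_i\le b_i$ by (S2), and we take $(\ell,c,b)=(i,0,b_i)$. In the two remaining cases we claim that (B) holds and that $d_i\ge j+1$.

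Suppose that $j=0$ and $c_i\ge1$. The degree sequence of a maximum matching on $m$ vertices shows that $\sigma(\pi)\ge m-1>3\alpha^2$. Since $d_1\le\alpha-1$, Lemma~\ref{lemma:Bounded} gives (B). Also $d_i\ge1$, as otherwise $\sigma(\pi)\le\alpha(\alpha-1)$.

Suppose that $j\ge1$. The graph $K_j\vee\overline{K_{m-j}}$ is the only realization of its degree sequence, and any $i$ of its vertices include $\alpha+1$ independent ones. Hence $\sigma(\pi)\ge J(j,m)$. We have
\[
i^2/j=j+2(\alpha+1)+(\alpha+1)^2/j\le i+(\alpha+2)^2,
\]
and $n\ge N(H)$ gives
\[
J(j,m)/j=2(n-k)+i+\alpha\ge2\alpha k+19\bigl(i+(\alpha+2)^2\bigr).
\]
Thus $J(j,m)\ge2j\alpha k+19i^2$. So (A) fails and (B) holds. If $d_i\le j$, then
\[
\sigma(\pi)\le3i^2+jm\le4i^2+\tfrac12J(j,m)<J(j,m),
\]
which is impossible. This proves the claim.

In these two cases, let $r$ be the number of terms of $\pi$ that are at least $i-1$. Then $r\le j$. Otherwise $\pi$ would be degree sufficient for $K_{j+1}\vee\overline{K_\alpha}$, and hence for a member of $\cH_i$. Put
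\[
\ell=i-r,\qquad y_h=d_{r+h}-r\quad(1\le h\le\ell),\qquad c=y_\ell,\qquad b=\sum_{h=1}^\ell(y_h-c).
\]
Then $\ell>\alpha$ and $\ell-2\ge y_1\ge\dots\ge y_\ell=c\ge1$, so $b\le(\ell-1)(\ell-2-c)$. The sequence $(y_1,\dots,y_\ell)$ is degree sufficient for no $F\in\cH_\ell$, since otherwise $\pi$ would be degree sufficient for $K_r\vee F$, which contains a member of $\cH_i$. Hence $c\le c_\ell$, and if $c=c_\ell$, then $b\le b_\ell$ by (S1). Finally,
\[
\sigma(\pi)\le r(m-1)+(m-r)(r+c)+b=J(r,m)+c(m-r)+b.
\]
Together with \eqref{eq:reduce}, this establishes \eqref{eq:goal}.

Note that $2(k-\ell)+c\le\st_\ell(H)\le\st(H)$. If equality holds throughout, then $\ell$ is critical and $c=c_\ell$, and we are done by \eqref{eq:formula} and \eqref{eq:goal}. Otherwise we use the identity
\[
J(k-\ell,n)+c(n-k+\ell)+(\ell-1)(\ell-2-c)=\bigl(2(k-\ell)+c\bigr)(n-k+1)+(k-1)(k-2).
\]
It holds for all $\ell$ and $c$, because the two sides have the same coefficient of $n$ and agree at $n=k-1$. With \eqref{eq:goal}, it gives
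\[
E_k\le(\st(H)-1)(n-k+1)+(k-1)(k-2).
\]
Applied instead to a critical index, with \eqref{eq:critical} and \eqref{eq:formula}, it gives
\[
\st(H)n+\beta(H)\ge\st(H)(n-k+1)+(k-1)(k-2)-\alpha(\alpha-1).
\]
Since $n-k+1\ge\alpha(\alpha-1)$, the proof is complete.
\end{proof}

\section{Proof of Propositions \ref{prop:Sharp}, \ref{prop:Universal} and \ref{prop:FS}}\label{section:Examples}

The first two constructions share an observation. Suppose that $H$ has an induced copy of $sK_3$ with $3s\ge2\alpha$. Then $c_{\alpha+1}=0$, since $2s>\alpha$, and $c_i\le1$ for $\alpha<i\le2\alpha$. By \eqref{eq:critical} the only critical index is $\alpha+1$, and so
\begin{equation}\label{eq:triangles}
\st(H)n+\beta(H)=J(k-\alpha-1,n)+b_{\alpha+1}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:Sharp}]
Let $H=\overline{K_\alpha}\vee(\alpha-2)K_3\vee K_{k-4\alpha+6}$. Since $3(\alpha-2)\ge2\alpha$, equation \eqref{eq:triangles} applies. Put $p=k-\alpha+1$ and $n=(\alpha-1)p$. Form a graph from a clique $P$ of order $p$ and an independent set $Z$ of order $(\alpha-2)p$. Join each vertex of $Z$ to all but one vertex of $P$, in such a way that each vertex of $P$ is missed exactly $\alpha-2$ times. Let $\pi$ be the degree sequence of this graph.

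The degree sum over $P$ exceeds that over $Z$ by $p(p-1)$. This forces $P$ to be a clique and $Z$ to be independent in every realization, so every realization has the form just described. A copy of $H$ would use at least $k-p=\alpha-1$ vertices of $Z$. These are independent in $H$, so they lie in the part $\overline{K_\alpha}$ and have $k-\alpha=p-1$ common neighbors. They therefore all miss the same vertex of $P$, which is impossible. Thus $\pi$ is not potentially $H$-graphic. However,
\[
\sigma(\pi)=J(p-1,n)=J(k-\alpha-1,n)+2(n-p+1),
\]
and $2(n-p+1)>2(\alpha-2)p\ge\alpha(\alpha-1)\ge b_{\alpha+1}$. Hence $\sigma(\pi)>\st(H)n+\beta(H)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Universal}]
Take $F$ together with all graphs of order $q+1$ or $q+2$ that have no isolated vertices, and pad each of them with isolated vertices to order $3q+1$. Let $H$ be the join of all the padded graphs and $2qK_3$. Each padded graph has an edge and one of them comes from a star, so $\alpha=3q$ and \eqref{eq:triangles} applies.

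Every member of $\cH_{\alpha+1}$ other than the padded copy of $F$ has more than $q$ nonisolated vertices. Indeed, a member inside $2qK_3$ has at most $2q$ isolated vertices, and a member meeting two parts of the join has none. Conversely, let $G$ have order at least $3q+1$ and more than $q$ nonisolated vertices. Choosing edges one at a time until more than $q$ vertices are covered shows that $G$ contains one of the padded graphs.

So the sequences allowed in (S2) are exactly those obtained by appending zeros to a $q$-term graphic sequence that is not potentially $F$-graphic. Hence $b_{\alpha+1}=\sigma(F,q)-2$. Both terms on the right of \eqref{eq:triangles} are even, and Theorem~\ref{theorem:Exact} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:FS}]
Let $A$ and $B$ be the vertex sets of $\overline{K_7}$ and $2K_4$. Consider nine vertices of $H$, of which $s$ lie in $B$, so that $2\le s\le8$. If $s\ge6$, then a chosen vertex of $A$ has at least six chosen neighbors. If $s\le5$, then some chosen vertex of $B$ has at least $9-s+\lceil s/2\rceil-1\ge6$ chosen neighbors. Hence $\nabla_9(H)\ge6$ and $\st(H)\ge17$.

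By Theorem~\ref{theorem:Uniform}, it now suffices to show that $\st_{\alpha(H')+1}(H')\le16$ for every subgraph $H'$ with an edge. This quantity depends only on $t=|V(H')|-\alpha(H')-1$ and on the least maximum degree left by deleting $t$ vertices. Adding isolated vertices changes neither, so we may assume that $H'$ is spanning. Let $i=\alpha(H')+1\ge8$. Then $\st_i(H')=29-2i+\nabla_i(H')$, and we need $\nabla_i(H')\le2i-13$.

The induced subgraphs $2K_4$, $\overline{K_4}\vee2K_3$ and $\overline{K_5}\vee2K_3$ of $H$ have maximum degrees $3$, $6$ and $7$, which settles $i=8$, $10$ and $11$. The fact that $\Delta(H)=10$ settles $i\ge12$.

Finally let $i=9$, and let $I$ be an independent set of order $8$ in $H'$. Note that $I$ meets $B$. If $|I\cap A|\ge3$, choose three vertices of $I\cap A$ and three vertices of each $K_4$, including at least one vertex of $I\cap B$. Otherwise $|I\cap B|\ge6$, and we choose five vertices of $I\cap B$ and four of $A$. In both cases the nine chosen vertices induce a subgraph of $H'$ with maximum degree at most $5$, as required.
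\end{proof}

\section{Conclusion}

Theorem~\ref{theorem:Exact} settles Problem~\ref{problem:potential} for $n\ge N(H)$. For smaller $n$ we have determined $\sigma(H,n)$ only to within $O(k^2)$, and Proposition~\ref{prop:Sharp} shows that an exact answer there needs further constructions. That proposition assumes $k\ge4\alpha-6$, and we do not know the least threshold for Theorem~\ref{theorem:Exact} when $\alpha$ is close to $k$.

\end{document}
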